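\documentclass[11pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Nef{Nef}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\Null{Null}

\begin{document}

\title{Zariski chamber volumes without the cone theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bauer and Schmitz characterized the surfaces whose nef cone has finite
volume, found a recursion for this volume, and expressed the volume of every
Zariski chamber through it. We give short proofs of these results. The
recursion is obtained from Riemann--Roch, with no need to know that the nef
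cone is polyhedral, and its coefficients are read off from the positive part
of the anticanonical class.
\end{abstract}

\section*{Introduction}

The subject of this note is the measurement of cones of divisors on a smooth
complex projective surface $X$. Write $K=K_X$, let $\rho$ be the Picard number,
and give $N^1_\R(X)$ the Lebesgue measure for which the lattice $N^1(X)$ has
covolume one. The \emph{volume} $\Vol(\Gamma)$ of a convex cone $\Gamma$ is the
measure of
$$
   \{x\in\overline\Gamma \mid -K\cdot x\le 1\}.
$$
For the nef cone this is, up to the factor $\rho$, Peyre's constant $\alpha$
\cite{Pe}. Derenthal \cite{D} computed it recursively on del Pezzo surfaces by
cutting a polytope into pyramids. His method was extended to big and nef $-K$
by Derenthal, Joyce and Teitler \cite{DJT}, and to big $-K$ by Bauer and
Schmitz \cite{BS}. We prove the theorem of Bauer and Schmitz in the form below.
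Curves are irreducible and reduced, a curve $C$ is \emph{negative} if $C^2<0$,
and $(-1)$-curves are smooth and rational. The contraction of a $(-1)$-curve
$E$, or of a set $S$ of disjoint ones, is written $X_E$ or $X_S$.

\begin{introtheorem}\label{th:nef}
\begin{itemize}
\item[\rm(a)] $\Vol(\Nef(X))<\infty$ holds exactly when $-K$ is big.
\item[\rm(b)] If $-K$ is big and $X$ is not minimal, then for some
$D\in N^1_\R(X)$
\begin{equation}\label{eq:rec}
   \Vol(\Nef(X))=\frac1\rho\sum_E (D\cdot E)\,\Vol(\Nef(X_E)),
\end{equation}
where $E$ runs through the finitely many $(-1)$-curves of $X$.
\item[\rm(c)] If $-K$ is big and $\rho\ge3$, then \eqref{eq:rec} holds for every
nef class $D$ with $-K\cdot D=1$ that is orthogonal to all negative curves other
than $(-1)$-curves. One such class is $D=Q/Q^2$, where $Q$ is the positive part
of $-K$.
\end{itemize}
\end{introtheorem}

Parts (a) and (b) are \cite[Theorem~1]{BS}. The restriction in (b), tacit
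there, is necessary because on a minimal surface the sum is empty. We shall see
that (b) is only a matter of scaling. What allows one to compute is (c), which
covers the classes $D$ constructed in \cite{BS}. It reduces every finite nef
cone volume to the case $\rho\le2$, that is, to intervals and triangles.

The second theorem concerns the Zariski chambers of \cite{BKS}. For a big and
nef class $P$, let $\Null(P)$ be the set of curves orthogonal to $P$. The
chamber $\Sigma_P$ is the set of big classes whose negative part has exactly
these curves as components.

\begin{introtheorem}\label{th:chamber}
Let $P$ be big and nef, and put $S=\Null(P)=\{E_1,\dots,E_s\}$. If some $E_i$
is not a $(-1)$-curve, then $\Vol(\Sigma_P)=\infty$. Otherwise the $E_i$ are
disjoint and
$$
   \Vol(\Sigma_P)=\frac{(\rho-s)!}{\rho!}\,\Vol(\Nef(X_S)).
$$
\end{introtheorem}

This is \cite[Theorem~2]{BS}, with curves of self-intersection $-1$ and
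positive arithmetic genus added to the first alternative.

The main simplification lies in the recursion. In \cite{BS} one first shows
that the nef cone is polyhedral, by Mori's cone theorem and the description of
augmented base loci on surfaces. One then obtains $D$ from an existence result
for nef divisors with prescribed null curves. We keep Derenthal's pyramids but
use none of these three results. Instead we move a nef class in the direction
$-D$ until it reaches the boundary of the nef cone. If the endpoint is big, it
is orthogonal to a $(-1)$-curve. If not, Riemann--Roch shows that it lies on one
of countably many rays, and these do not affect the volume.

Besides Dirichlet's approximation theorem, we use only basic surface theory
\cite[Ch.~V]{H} and the following standard facts (see \cite[Ch.~1 and~2]{L} and
\cite[Sect.~1]{BKS}).
\begin{itemize}
\item The nef cone is closed and has non-empty interior. The interior of its
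dual is the big cone. A nef class $y$ has $y^2\ge0$, and is big if and only if
$y^2>0$. Every big class is the sum of an ample class and an effective
$\R$-divisor.
\item (Zariski decomposition.) A big class is uniquely of the form $Q+N$, with
$Q$ nef and $N$ an effective $\R$-divisor whose components are orthogonal to
$Q$ and have negative definite intersection matrix. The positive part $Q$ is
big.
\item (Adjunction.) A negative curve $C$ is a $(-1)$-curve if and only if
$K\cdot C<0$.
\end{itemize}

\section{Cone volumes and chambers}

It is convenient to write volumes as exponential integrals, as in
\cite[Sect.~2]{DJT}.

\begin{lemma}\label{lem:int}
Let $\Gamma\subset N^1_\R(X)$ be a closed convex cone with non-empty interior.
Then $\Vol(\Gamma)$ is finite if and only if $-K$ is positive on
$\Gamma\setminus\{0\}$. In either case
$$
   \rho!\,\Vol(\Gamma)=\int_\Gamma e^{K\cdot x}\,dx .
$$
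\end{lemma}

\begin{proof}
Put $\Gamma^{\le t}=\{x\in\Gamma\mid -K\cdot x\le t\}$. If $K\cdot z\ge0$ for
some non-zero $z\in\Gamma$, then $\Gamma^{\le1}$ contains a small ball and all
its translates by positive multiples of $z$, so both sides are infinite.
Otherwise $\Gamma^{\le1}$ is compact and $\Gamma^{\le t}$ has measure
$t^\rho\Vol(\Gamma)$. By Fubini the integral is then
$\int_0^\infty e^{-t}t^\rho\Vol(\Gamma)\,dt=\rho!\,\Vol(\Gamma)$.
\end{proof}

The next observation is the usual argument behind the local structure of the
nef cone at a big class (compare \cite[Sect.~1]{BKS}).

\begin{lemma}\label{lem:big}
Let $y$ be big and nef, and let $v$ be a class with $v\cdot C\ge0$ for all
negative curves $C$ orthogonal to $y$. Then $y+\eps v$ is nef for all small
$\eps>0$.
\end{lemma}

\begin{proof}
Write $y=A+B$ with $A$ ample and $B$ effective. For small $\eps$ the class
$A+\eps v$ is ample, so $y+\eps v$ is positive on all curves $C$ with
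$B\cdot C\ge0$. The remaining curves are negative components of $B$. They are
finite in number, and each satisfies $y\cdot C>0$ or $y\cdot C=0\le v\cdot C$.
\end{proof}

For a set $S$ of curves put $F_S=\Nef(X)\cap S^\perp$. Suppose that $S$ consists
of disjoint $(-1)$-curves $E_1,\dots,E_s$, with contraction $\pi:X\to X_S$. Then
$N^1(X)$ is the orthogonal direct sum of $\pi^*N^1(X_S)$ and the $\Z E_i$, we
have $K=\pi^*K_{X_S}+\sum E_i$, and $\pi^*u$ is nef if and only if $u$ is. In the
coordinates $x=\pi^*u+\sum a_iE_i$, where $a_i=-x\cdot E_i$, this says
\begin{equation}\label{eq:coord}
   dx=du\,da,\qquad K\cdot x=K_{X_S}\cdot u-\sum a_i,\qquad
   F_S=\pi^*\Nef(X_S).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:chamber}]
The intersection matrix of $S$ is negative definite by the Hodge index theorem.
By uniqueness of Zariski decompositions, $\Sigma_P$ therefore consists of the
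classes $y+\sum a_iE_i$ with $y\in F_S$ big and all $a_i>0$. Every $y\in F_S$ is
a limit of the big classes $y+\eps P\in F_S$, so
$$
   \overline{\Sigma}_P=F_S\oplus\R_{\ge0}E_1\oplus\dots\oplus\R_{\ge0}E_s .
$$
Lemma~\ref{lem:big} with $y=P$ shows that $F_S$ spans $S^\perp$. Hence
$\overline{\Sigma}_P$ has non-empty interior, and Lemma~\ref{lem:int} applies.

If some $E_i$ is not a $(-1)$-curve, then $K\cdot E_i\ge0$ and the volume is
infinite. Otherwise $(E_i+E_j)^2<0$ forces $E_i\cdot E_j=0$ for $i\ne j$, and
\eqref{eq:coord} gives
\[
   \rho!\,\Vol(\Sigma_P)
   =\int_{\Nef(X_S)}e^{K_{X_S}\cdot u}\,du\cdot
    \Bigl(\int_0^\infty e^{-a}\,da\Bigr)^{s}
   =(\rho-s)!\,\Vol(\Nef(X_S)).\qedhere
\]
\end{proof}

\section{Surfaces with big anticanonical class}

\subsection{Finiteness}

\begin{proof}[Proof of Theorem \ref{th:nef}\,{\rm(a)} and {\rm(b)}]
Fix an ample class $H$ and a norm on $N^1_\R(X)$.

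(a) By Lemma~\ref{lem:int}, the volume is finite if and only if $-K$ is positive
on the compact set of nef classes of norm one. If this holds, it holds for all
classes near $-K$. Then $-K$ is interior to the dual of the nef cone, hence big.
If instead $-K\cdot z\le0$ for a nef $z\ne0$, then $(-K-\eps H)\cdot z<0$ for all
$\eps>0$, and $-K$ is not big.

(b) Write $-K=A+B$ with $A$ ample and $B$ effective. A $(-1)$-curve $E$ that is
not a component of $B$ satisfies $0<A\cdot E\le1$ and $E^2=-1$. By the Hodge
index theorem these conditions define a bounded set. As distinct negative curves
have distinct classes, there are only finitely many $(-1)$-curves. By (a) and
\eqref{eq:coord}, $-K_{X_E}$ is positive on non-zero nef classes, so
$0<\Vol(\Nef(X_E))<\infty$. For $D=H$ the right-hand side of \eqref{eq:rec} is
thus a positive real number, and a suitable multiple of $H$ gives equality.
\end{proof}

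\subsection{The recursion}

The following lemma handles the nef classes that are not big. Its statement can
also be deduced from the cone theorem. The idea of playing Riemann--Roch against
Diophantine approximation is borrowed from the proof of the rationality theorem
(for surfaces see \cite[Ch.~D]{R}).

\begin{lemma}\label{lem:iso}
A nef class $y$ with $y^2=0$ and $K\cdot y<0$ is a real multiple of an integral
class.
\end{lemma}

\begin{proof}
Suppose not. The intersection form being non-degenerate, the subgroup
$y\cdot N^1(X)$ of $\R$ is then not cyclic, hence dense. Choose $M\in N^1(X)$ with
$$
   \tfrac12K\cdot y<M\cdot y<0 .
$$
By Dirichlet's theorem there are integral classes $ny+e_n$ with $e_n\to0$, for
some sequence of integers $n\to\infty$. Let $L_n$ be a divisor of class
$M+ny+e_n$. Since $L_n\cdot y\to M\cdot y$, both $L_n$ and $K-L_n$ are negative on
the nef class $y$ for large $n$. So $h^0(L_n)=h^2(L_n)=0$ and $\chi(L_n)\le0$.
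This contradicts Riemann--Roch, which gives
\[
   \chi(L_n)=n\bigl((M+e_n)\cdot y-\tfrac12K\cdot y\bigr)+O(1)
   \longrightarrow+\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nef}\,{\rm(c)}]
Let $-K=Q+N$ be the Zariski decomposition. Then $-K\cdot Q=Q^2>0$. A negative
curve $C$ with $Q\cdot C>0$ is not a component of $N$, so
$-K\cdot C\ge Q\cdot C>0$ and $C$ is a $(-1)$-curve. Thus $Q/Q^2$ has the
required properties.

Now let $D$ be any class with these properties. For each $(-1)$-curve $E$ with
$D\cdot E>0$ consider the cone
$$
   \Gamma_E=F_E+\R_{\ge0}D\subset\Nef(X).
$$
We claim that these cones partition $\Nef(X)$ up to sets of measure zero. Given a
nef class $x$, let $t(x)\ge0$ be the largest number for which $y=x-t(x)D$ is
nef. It exists because the nef cone is closed and $x-tD$ can be nef only for
$t\le-K\cdot x$.
\begin{itemize}
\item If $y$ is big, then Lemma~\ref{lem:big} with $v=-D$ and the maximality of
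$t(x)$ yield a negative curve $E$ with $y\cdot E=0<D\cdot E$. By the assumption
on $D$ it is a $(-1)$-curve, and $x\in\Gamma_E$.
\item If $y$ is not big, then $y^2=0$, and either $y=0$ or $K\cdot y<0$. By
Lemma~\ref{lem:iso}, $x$ lies in one of the countably many subspaces
$\R D+\R L$ with $L\in N^1(X)$. These have measure zero since $\rho\ge3$.
\end{itemize}
Moreover, on $\Gamma_E$ we have $t(x)=(x\cdot E)/(D\cdot E)$. Distinct negative
curves are not proportional, so these linear forms are distinct, and any two of
the cones meet inside a hyperplane. This proves the claim.

Parametrize $\Gamma_E$ by $x=\pi^*u+tD$ with $u\in\Nef(X_E)$ and $t\ge0$. The
coefficient of $E$ in $x$ is $-t\,(D\cdot E)$, so \eqref{eq:coord} gives
$dx=(D\cdot E)\,du\,dt$. Also $K\cdot x=K_{X_E}\cdot u-t$. By Lemma~\ref{lem:int},
$$
   \rho!\,\Vol(\Nef(X))=\sum_{D\cdot E>0}\int_{\Gamma_E}e^{K\cdot x}\,dx
   =\sum_E(D\cdot E)\,(\rho-1)!\,\Vol(\Nef(X_E)),
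$$
which is \eqref{eq:rec}.
\end{proof}

\subsection{Examples}

\begin{example}
If $-K$ is big and nef and $\rho\ge3$, then $Q=-K$, and every coefficient
$D\cdot E$ equals $1/K^2$. This is the recursion of \cite{D} and \cite{DJT}.
\end{example}

\begin{example}
Let $X_r$ be the blow-up of $\PP^2$ in $r\ge3$ points of a line. Denote by $L$
the strict transform of that line and by $H$ the pull-back of a general line.
Since $-K=2H+L$, the only $(-1)$-curves are the $r$ exceptional curves $E_i$. We
find $Q=2H+\frac2{r-1}L$ and $Q^2=\frac{4r}{r-1}$, so $D\cdot E_i=\frac1{2r}$.
Hence $\Vol(\Nef(X_r))=\frac1{2(r+1)}\Vol(\Nef(X_{r-1}))$, in agreement with
\cite[Sect.~3.2]{BS}.
\end{example}

\begin{remark}
The provisos in the two theorems are needed. The plane has nef cone volume
$\frac13$ and no $(-1)$-curve, so no $D$ satisfies \eqref{eq:rec}. Its blow-up in
one point has $\rho=2$ and volume $\frac1{12}$. Here \eqref{eq:rec} holds for half
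the fibre class, but not for $Q/Q^2=-K/8$. Finally, take a geometrically ruled
surface over an elliptic curve, with fibre $f$ and a section $C$ with $C^2=-1$.
Then $P=C+f$ is big and nef with $\Null(P)=\{C\}$. So $\Sigma_P$ has infinite
volume, although no curve of self-intersection below $-1$ occurs.
\end{remark}

\end{document}
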